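# The para-Hermitian C-bracket and the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaisman proved that on a para-Kähler manifold the C-bracket of double field theory is the sum of the Courant brackets of the two Lagrangian foliations. We show that this is the parallelogram law for a single quadratic map. The proof needs no lemmas and no case distinctions, and it gives the exact defect on every para-Hermitian manifold. We also give a short proof of Vaisman's companion result, that every field has a canonical double metric connection with vanishing generalized torsion.

## 1. The theorem

Everything is smooth. Let $\gamma$ be a pseudo-Riemannian metric on $M$, with Levi-Civita connection $\nabla^0$. Let $F$ be an endomorphism of $TM$ such that $F^2=I$ and $\gamma(FX,Y)=-\gamma(X,FY)$. Put
$$
\omega(X,Y)=\gamma(X,FY),\qquad P_\pm=\tfrac12(I\pm F),\qquad X_\pm=P_\pm X,\qquad X^\flat=\gamma(X,\cdot).
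$$
Then $\omega$ is a 2-form, and the complementary subbundles $L_\pm=P_\pm(TM)$ are isotropic for $\gamma$ and $\omega$. The manifold is *para-Hermitian* if $L_+$ and $L_-$ are integrable. It is *para-Kähler* if in addition $d\omega=0$.

Vaisman [V, §3] considers three products of vector fields on a para-Hermitian manifold.

**The product of the metric** is defined by
$$
\gamma(X\star_\gamma Y,Z)=\gamma([X,Y],Z)+\gamma(\nabla^0_ZX,Y). \tag{1}
$$
Its skew part $[X,Y]_\gamma=\frac12(X\star_\gamma Y-Y\star_\gamma X)$ is the *C-bracket*. When $\gamma$ has constant coefficients, $\nabla^0$ is ordinary differentiation and this is the C-bracket of double field theory.

**The products of the two foliations.** The bundle $L_\pm\oplus L_\pm^*$ carries the pairing $\xi(V)+\eta(U)$ and the leafwise Dorfman bracket
$$
(U,\xi)\circ(V,\eta)=\big([U,V],\ \mathcal L_U\eta-i_Vd\xi\big).
$$
The map $X\mapsto (X_\pm,X^\flat|_{L_\pm})$ is an isometry of $(TM,\gamma)$ onto this bundle. The product $\star_\pm$ is the Dorfman bracket transported to $TM$. Explicitly,
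$$
\gamma(X\star_\pm Y,Z)=\gamma([X_\pm,Y_\pm],Z)+\big(\mathcal L_{X_\pm}Y^\flat-i_{Y_\pm}dX^\flat\big)(Z_\pm). \tag{2}
$$
The skew parts $[\,,\,]_\pm$ are the *Courant brackets of the two foliations*. Their sum is written $[\,,\,]_\omega$ in [V].

> **Theorem 1.** On every para-Hermitian manifold, for all vector fields $X,Y,Z$,
> $$
> \gamma\big(X\star_\gamma Y-X\star_+Y-X\star_-Y,\ Z\big)=\tfrac12\,d\omega(FX,FY,FZ). \tag{3}
> $$
> The same identity holds for the skew parts. In particular,
> $$[\,,\,]_\gamma=[\,,\,]_++[\,,\,]_-$$
> if and only if the manifold is para-Kähler.

The "if" statement is the theorem announced in the abstract of [V] and proved there as Proposition 3.2. Identity (3) is the stronger formula used in that proof, with one sign corrected (see §4.2). The companion result on connections is Theorem 2 in §5. The sections of [V] on reduction and examples are not treated here.

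## 2. Earlier proofs, and what is new

I know three routes to Theorem 1.

1. **Direct comparison** (Vaisman [V]). Both brackets are rewritten using Lie derivatives and exterior derivatives. They are then compared separately on three types of pairs $(X,Y)$. The comparison is indicated but not written out.

2. **An auxiliary connection** (Freidel–Rudolph–Svoboda [FRS1], Svoboda [S]). One introduces the connection $P_+\nabla^0P_++P_-\nabla^0P_-$ and proves that its two projected brackets are $\star_\pm$. One then uses the theorem that $\nabla^0F=0$ on a para-Kähler manifold [S, Proposition 4.8 and Lemma 4.9].

3. **A uniqueness lemma** ([FRS2, §§2.2–2.3]; see also the survey [MS]). This is the shortest route I know. One proves that two products satisfying the metric algebroid axioms differ by a 3-form, so that such a product is determined by its restrictions to $L_+$ and $L_-$. One checks the axioms and computes these restrictions for the products being compared. The defect is then found from the type components of $\nabla^0\omega$.

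The statement of Theorem 1 is therefore known. The new contribution is the proof: **the four terms of (3) are, up to constant factors, the values of one quadratic map at $P_+$, $P_-$, $P_++P_-$ and $P_+-P_-$.**

This removes the auxiliary connection, the study of $\nabla^0F$, the algebroid axioms, the uniqueness lemma and the splitting into types. The only inputs are the textbook formulas for $\mathcal L$, $d$ and $\nabla^0$.

The individual evaluations have precedents. The expansion of (2) appears in [S, §3.4]. The Dorfman bracket on the graph of a 2-form gives its exterior derivative, an idea that goes back to Courant [C]. On the graph of a metric it gives (1); see [HMS]. I have not found them combined through the parallelogram law in the literature.

## 3. Proof of Theorem 1

Write $\sum_{\rm cyc}$ for the sum over the cyclic permutations of three vector fields. Fix $X,Y,Z$. For any endomorphism $A$ of $TM$, define the function
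$$
Q(A)=(AX)\,\gamma(Y,AZ)-(AY)\,\gamma(X,AZ)+(AZ)\,\gamma(X,AY)+\sum_{\rm cyc}\gamma([AX,AY],Z).
$$
In the first three terms a vector field differentiates a function. Every term contains $A$ exactly twice and is $\mathbb R$-linear in each occurrence. Hence
$$Q(A+B)+Q(A-B)=2Q(A)+2Q(B).$$
Since $P_++P_-=I$ and $P_+-P_-=F$, we get
$$
Q(I)+Q(F)=2Q(P_+)+2Q(P_-). \tag{4}
$$
We now read off these values.

**At $P_\pm$, $Q$ is the Dorfman bracket.** For 1-forms $\xi,\eta$ we have
$$
(\mathcal L_U\eta-i_Vd\xi)(W)=U\eta(W)-V\xi(W)+W\xi(V)+\xi([V,W])+\eta([W,U]).
$$
So definition (2) says exactly that
$$Q(P_\pm)=\gamma(X\star_\pm Y,Z).$$

**At $I$, $Q$ is Koszul's formula.** That formula reads
$$
\begin{aligned}
2\gamma(\nabla^0_ZX,Y)={}&X\gamma(Y,Z)-Y\gamma(X,Z)+Z\gamma(X,Y)\\
&-\gamma([X,Y],Z)+\gamma([Y,Z],X)+\gamma([Z,X],Y).
\end{aligned}
$$
Adding $2\gamma([X,Y],Z)$ to both sides gives
$$Q(I)=2\gamma(X\star_\gamma Y,Z).$$

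**At $F$, $Q$ is the formula for $d\omega$.** Put $(U,V,W)=(FX,FY,FZ)$. Then $X^\flat=\omega(\cdot,U)$, $Y^\flat=\omega(\cdot,V)$ and $Z^\flat=\omega(\cdot,W)$. Therefore
$$
Q(F)=\sum_{\rm cyc}\big(-U\omega(V,W)+\omega([U,V],W)\big)=-d\omega(FX,FY,FZ).
$$

Substituting these values in (4) gives (3). The right side of (3) is skew in $X,Y$, so the identity also holds for the skew parts. Since $F$ is invertible, that side vanishes identically if and only if $d\omega=0$. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. The metric algebroid axioms

The cyclic sum in $Q$ is alternating in $X,Y,Z$. Symmetrize $Q(I)$ in $Y,Z$, and separately put $Y=X$. This gives
$$
\gamma(X\star_\gamma Y,Z)+\gamma(Y,X\star_\gamma Z)=X\gamma(Y,Z),\qquad
\gamma(X\star_\gamma X,Z)=\tfrac12Z\gamma(X,X).
$$
These are Vaisman's axioms for a metric algebroid with identity anchor. They are unaffected by adding a 3-form to $\gamma(X\star_\gamma Y,Z)$. By (3) they also hold for $\star_++\star_-$, which is [V, Corollary 3.1].

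### 4.2. A sign in Vaisman's formula

Let $\sharp_\omega$ be the inverse of $X\mapsto i_X\omega$. Replacing $Z$ by $FZ$ in Theorem 1 gives
$$
[X,Y]_\gamma=[X,Y]_\omega+\tfrac12\,\sharp_\omega\big(i_{FY}\,i_{FX}\,d\omega\big).
$$
The formula printed in the proof of [V, Proposition 3.2] has $i_Yi_X$ in place of $i_{FY}i_{FX}$. The two correction terms agree when $X,Y$ lie in the same eigenbundle of $F$. They have opposite signs when $X,Y$ lie in different eigenbundles. The para-Kähler conclusion is not affected.

Here is a direct check. On $\mathbb R^4$ let $L_+$ be spanned by $\partial_{x_1},\partial_{x_2}$ and $L_-$ by $\partial_{y_1},\partial_{y_2}$. Let the nonzero components of the metric be
$$\gamma(\partial_{x_1},\partial_{y_1})=f=e^{x_2},\qquad \gamma(\partial_{x_2},\partial_{y_2})=1.$$
For $(X,Y,Z)=(\partial_{x_1},\partial_{y_1},\partial_{x_2})$ the definitions give
$$
\gamma([X,Y]_\gamma,Z)=\gamma([X,Y]_-,Z)=0,\qquad \gamma([X,Y]_+,Z)=-\tfrac f2,\qquad d\omega(X,Y,Z)=-f.
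$$
The defect is $f/2$, as (3) asserts. The printed formula would give $-f/2$.

### 4.3. The non-integrable case

Identity (4) does not use integrability, so it also covers the almost para-Hermitian setting of [S] and [FRS2]. In that setting, define $\gamma(X\star_\pm Y,Z)$ to be $Q(P_\pm)$ with each Lie bracket replaced by its projection to $L_\pm$. The part discarded from $Q(P_\pm)$ is
$$
\sum_{\rm cyc}\gamma([X_\pm,Y_\pm],Z_\pm)=\mp\, d\omega(X_\pm,Y_\pm,Z_\pm).
$$
Hence (3) holds with the right side
$$
\tfrac12d\omega(FX,FY,FZ)-d\omega(X_+,Y_+,Z_+)+d\omega(X_-,Y_-,Z_-).
$$

## 5. The connection and action of a field

Vaisman uses the C-bracket to attach a connection, and then an action, to every field. This step can also be shortened.

A *field* is a pseudo-Riemannian metric of the form $g(X,Y)=\gamma(HX,Y)$ with $H^2=I$. Vaisman also requires $g|_{L_-}$ to be nondegenerate, which we will not need. A connection is *double metric* if it preserves both $\gamma$ and $g$. The *$\gamma$-torsion* of a $\gamma$-preserving connection $\nabla$ is
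$$
\tau^\nabla(X,Y,Z)=\gamma\big(\nabla_XY-\nabla_YX-[X,Y]_\gamma,\,Z\big)+\tfrac12\gamma(\nabla_ZX,Y)-\tfrac12\gamma(\nabla_ZY,X).
$$

In [V, §4] a canonical double metric connection with $\tau=0$ is built in stages. The field is decomposed into a metric and a 2-form on $L_+$. Two connections on $L_+$ are constructed and transported to the eigenbundles of $H$. Their mixed components are replaced using the bracket, and the remaining torsion is subtracted. Torsion is removed in the same way for Courant algebroids in [GF, Proposition 3.3]. For constant $\gamma$ there are explicit coordinate formulas [JLP].

No corrections are needed if one starts from the Levi-Civita connection of $g$.

> **Theorem 2.** Let $g$ be a field and $D$ its Levi-Civita connection. Then
> $$\nabla_XY=\tfrac12\big(D_XY+H\,D_X(HY)\big)$$
> is a double metric connection with zero $\gamma$-torsion. It is canonical, being determined by $\gamma$ and $g$ alone.

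Averaging a connection under an involution is classical, and it is applied to other connections in [FRS1] and [HKP]. What I have not found in the literature is that this particular average has zero $\gamma$-torsion.

*Proof.* As a mean of two connections, $\nabla$ is a connection. It commutes with $H$ because $H^2=I$. Since $Dg=0$ and $g(H\cdot,\cdot)=\gamma$,
$$
\gamma(HD_X(HY),Z)=g(D_X(HY),Z)=X\gamma(Y,Z)-\gamma(Y,D_XZ).
$$
Therefore
$$
2\gamma(\nabla_XY,Z)=X\gamma(Y,Z)+\gamma(D_XY,Z)-\gamma(D_XZ,Y). \tag{5}
$$
Symmetrizing in $Y,Z$ gives $\nabla\gamma=0$. Together with $\nabla H=0$, this gives $\nabla g=0$.

By (1), $\tau^{\nabla^0}=0$. The tensor $\gamma(\nabla_XY-\nabla^0_XY,Z)$ is skew in $Y,Z$, because both connections preserve $\gamma$. Subtracting $\tau^{\nabla^0}$ from $\tau^\nabla$ thus yields
$$
\tau^\nabla(X,Y,Z)=\sum_{\rm cyc}\gamma(\nabla_XY-\nabla^0_XY,Z). \tag{6}
$$
Since $D_XY-D_YX=[X,Y]$, the cyclic sum of (5) is
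$$
2\sum_{\rm cyc}\gamma(\nabla_XY,Z)=\sum_{\rm cyc}\big(X\gamma(Y,Z)+\gamma([X,Y],Z)\big).
$$
The right side does not involve $g$, and the choice $g=\gamma$ gives $\nabla=\nabla^0$. So the cyclic sums for $\nabla$ and $\nabla^0$ agree, and (6) vanishes. ∎

**All other solutions.** Such connections are not unique, and $\nabla$ need not be the one Vaisman selects. All of them are easily obtained from $\nabla$.

Let $E_\pm$ be the eigenbundles of $H$. They are orthogonal for both metrics, because $H$ is self-adjoint. Call a triple of vectors from $E_+\cup E_-$ *pure* if all three lie in the same eigenbundle, and *mixed* otherwise. For a connection $\nabla'$ put
$$B(X,Y,Z)=\gamma(\nabla'_XY-\nabla_XY,Z).$$
Then $\nabla'$ is double metric exactly when $B$ is skew in $Y,Z$ and vanishes for $Y\in E_+$, $Z\in E_-$.

Formula (6) holds for every $\gamma$-preserving connection, so in that case $\tau^{\nabla'}=\sum_{\rm cyc}B$. For $X\in E_\mp$ and $Y,Z\in E_\pm$, this sum is the single term $B(X,Y,Z)$. Hence $\tau^{\nabla'}=0$ exactly when $B$ vanishes on mixed triples and has zero cyclic sum on pure triples.

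Now take any double metric $\nabla'$. Let $B_0$ be the tensor equal to $B$ on pure triples and to $0$ on mixed triples. By the criterion just proved, the tensor
$$B_0-\tfrac13\sum_{\rm cyc}B_0$$
defines a double metric connection with zero $\gamma$-torsion. Passing to $B_0$ and subtracting a third of its cyclic sum are Vaisman's two corrections. His particular connection is the result when $\nabla'$ is his "initial connection of type 2".

**The action.** The metric $g$ is nondegenerate on each $E_\pm$. Choose local $g$-orthonormal frames $e^\pm_a$ of $E_\pm$, with signs $\epsilon_a^\pm=g(e_a^\pm,e_a^\pm)$. If $R$ is the curvature of the chosen connection, Vaisman's modified scalar curvature is
$$
\tilde\sigma=\sum_\pm\sum_{a,b}\epsilon_a^\pm\epsilon_b^\pm\;g\big(e_a^\pm,R(e_b^\pm,e_a^\pm)e_b^\pm\big).
$$
This is a sum of traces, so it does not depend on the frames. For a dilaton $\phi\in C^\infty(M)$, the action $\int_Me^{-2\phi}\,\tilde\sigma\,\mathrm{vol}_g$ is therefore defined on every para-Hermitian manifold, provided the integral converges, as in [V].
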